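\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{corr}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{defi}{Definition}[section]
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\db}{\bar\partial}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}

\title{Nilpotent and solvable coverings of compact complex manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section{Introduction}

Shafarevich asked whether the universal covering of a smooth projective
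variety is always holomorphically convex. A counterexample has now been
announced \cite{OA}. The problem that remains is to find out which properties
of a compact complex manifold $X$, and of a quotient of $\pi=\pi_1(X)$, force
the corresponding covering to be holomorphically convex.

Let $I$ be the augmentation ideal of $\R\pi$, and let $X_s\to X$ be the
covering defined by the kernel of the natural homomorphism
\[ \rho_s:\pi\longrightarrow 1+I/I^{s+1}. \]
The intersection of these kernels defines the Malcev covering $X_\infty$.
Katzarkov \cite{K} proved that $X_\infty$ is holomorphically convex when $X$ is
projective. He deduced the Shafarevich conjecture for virtually nilpotent
fundamental groups, and left open the solvable analog of his theorem.

Leroy extended the theorem to K\"ahler manifolds (see \cite{CL}), and Brudnyi
\cite{BR} replaced unipotent representations by triangular ones. The conjecture
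for linear fundamental groups was proved in \cite{EKPR}, with K\"ahler and
quasi-projective versions in \cite{CCE} and \cite{BBT}. Delzant \cite{D2}
showed that every solvable quotient of a K\"ahler group is virtually nilpotent,
unless a finite covering of $X$ fibers over a hyperbolic curve. Thus the known
results rest on K\"ahler geometry, and in the presence of fibrations they
concern coverings defined by finite dimensional representations. In this paper
we relax each of these two restrictions.

\medskip

We begin with the K\"ahler hypothesis. All manifolds are connected.

\begin{defi}
A compact complex manifold $X$ satisfies condition {\rm (H)} if
\begin{enumerate}
\item[{\rm (H1)}] $b_1(X)=2\dim H^1(X,\cO_X)$;
\item[{\rm (H2)}] a closed holomorphic $2$-form on $X$ whose conjugate is
$\db$-exact is $d$-exact.
\end{enumerate}
\end{defi}

In terms of the Hodge filtration, (H2) says that $F^1\cap\overline{F^2}=0$ in
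$H^2(X,\C)$. So (H) holds whenever $H^1$ and $H^2$ have a Hodge decomposition,
and in particular for every manifold satisfying the $\partial\db$-lemma.

\begin{theo}\label{malcev}
Let $X$ be a compact complex manifold satisfying {\rm (H)}. Then each $X_s$ has
a proper holomorphic map to some $\C^m$, and the Malcev covering $X_\infty$ is
holomorphically convex.
\end{theo}

\begin{theo}\label{nilp}
A compact complex manifold which satisfies {\rm (H)} and has nilpotent
fundamental group has a holomorphically convex universal covering. This is
false if either {\rm (H1)} or {\rm (H2)} is omitted.
\end{theo}

The method of \cite{K} is to show, by mixed Hodge theory, that the fibers of
the Albanese map lift to $X_\infty$. Under (H) this statement is false, already
for the Iwasawa manifold. We show instead that a suitable smooth
$\rho_s$-equivariant map is the product of a holomorphic and an antiholomorphic
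map. No metric is used.

\medskip

We then return to K\"ahler manifolds and consider solvable coverings.

\begin{theo}\label{poly}
Let $X$ be a compact K\"ahler manifold and let $Y\to X$ be any Galois covering
with virtually polycyclic group. Then the maximal abelian covering of $Y$ is
holomorphically convex.
\end{theo}

Here $Y$ itself need not be holomorphically convex, and the group of the new
covering over $X$ need not be linear. Let us call a group a {\em Hall group} if
it has an abelian normal subgroup with virtually polycyclic quotient. Finitely
generated nilpotent, metabelian and polycyclic groups are Hall groups. So are
nonlinear groups such as the wreath product of $\Z$ with the integral Heisenberg
group. The Malcev covering is defined by all torsion free nilpotent quotients of
$\pi$, and we obtain the following solvable analog of Katzarkov's theorem.

\begin{theo}\label{hall}
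Let $X$ be a compact K\"ahler manifold. The covering defined by the
intersection of the kernels of all homomorphisms from $\pi_1(X)$ to torsion
free Hall groups is holomorphically convex.
\end{theo}

\begin{corr}
The universal covering of a compact K\"ahler manifold is holomorphically convex
if a subgroup of finite index of the fundamental group is residually a torsion
free Hall group.
\end{corr}

These statements come from a description of the homology of $Y$. By a
{\em pencil} we mean a surjective holomorphic map $f:X\to C$ with connected
fibers onto a curve of positive genus, such that the orbifold defined by the
multiple fibers is hyperbolic. It induces a surjection
$f_*:\pi\to\pi_1^{\rm orb}(C)$.

\begin{theo}\label{homology}
Let $Y\to X$ be as in Theorem \ref{poly}. After replacing $X$ by a finite
covering dominated by $Y$, the kernel of
\[ H_1(Y,\C)\longrightarrow\prod_f H_1\bigl(f_*\pi_1(Y),\C\bigr) \]
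is finite dimensional. The product is over all pencils on $X$.
\end{theo}

For abelian coverings this is close to the known structure of the
Green--Lazarsfeld set. At the end of the paper we show that it fails for
metabelian coverings. Accordingly we do not obtain the full solvable analog, and
the following question remains open.

\medskip

\noindent{\bf Question.} Let $X$ be projective and $n\ge3$. Is the maximal
solvable covering of $X$ of derived length at most $n$ holomorphically convex?

\section{The Malcev covering}

In this section we prove Theorems \ref{malcev} and \ref{nilp}. We start with
two general facts, which are used again in section 3.

\begin{lemma}\label{descent}
Let $g:W\to\C^m$ be a proper holomorphic map from a complex manifold and let
$p:W'\to W$ be a Galois covering. Suppose that for every connected component
$Z$ of a fiber of $g$ the image of $\pi_1(Z)$ in the deck group is finite. Then
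$W'$ is holomorphically convex.
\end{lemma}
\pf Let $r:W\to S$ be the Stein factorization of $g$, so that $S$ is a Stein
space. A fiber $Z$ of $r$ is a deformation retract of an open neighborhood, and
this neighborhood contains $r^{-1}(U)$ for some neighborhood $U$ of $r(Z)$.
Hence $p^{-1}r^{-1}(U)$ is a disjoint union of open sets which are proper over
$U$. Their Stein factorizations glue to maps $W'\to S'\to S$. The first is
proper, and the second is, locally over $S$, a disjoint union of finite maps. By
the theorem of Le Barz \cite{LB}, a space with such a map to a Stein space is
Stein. \qed

The second fact is a form of the equivalence theorem of Goldman and Millson
\cite{GM}.

\begin{lemma}\label{gauge}
Let $\cA$ be a differential graded associative algebra without unit, with a
finite filtration by subcomplexes $\cA=\cA_1\supset\cA_2\supset\dots\supset0$
such that $\cA_j\cA_k\subset\cA_{j+k}$. Let $\cB$ be a differential graded
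subalgebra with the induced filtration. Suppose that
${\rm gr}\,\cB\to{\rm gr}\,\cA$ is surjective on $H^1$ and injective on $H^2$.
If $a\in\cA^1$ satisfies $da+a^2=0$, then $g^{-1}ag+g^{-1}dg\in\cB$ for some
$g\in1+\cA^0$.
\end{lemma}
\pf Such transformations preserve the equation. Assume inductively that $a=b+e$
with $b\in\cB^1$ and $e\in\cA^1_k$. Then $db+b^2\equiv-de$ modulo $\cA_{k+1}$,
so $de$ defines a cocycle of ${\rm gr}_k\cB$. By injectivity on $H^2$ we have
$de\equiv db_1$ with $b_1\in\cB^1_k$. By surjectivity on $H^1$ we have
$e-b_1\equiv b_2+d\varphi$ with $b_2\in\cB^1_k$ and $\varphi\in\cA^0_k$. The
element $g=1-\varphi$ changes $a$ by $-d\varphi$ modulo $\cA_{k+1}$, and so
moves it into $\cB+\cA_{k+1}$. \qed

\subsection{Dolbeault cohomology considerations}

Let $X$ satisfy (H). The antiholomorphic forms, that is the $(0,q)$-forms
killed by $\partial$, make up a differential subalgebra
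$\overline\Omega{}^\bullet$ of the Dolbeault algebra $(A^{0,\bullet}(X),\db)$.

\begin{lemma}\label{anti}
The inclusion $\overline\Omega{}^\bullet\subset A^{0,\bullet}(X)$ is surjective
on $H^1$ and injective on $H^2$.
\end{lemma}
\pf Let $h$ be the dimension of the space of closed holomorphic $1$-forms.
Pluriharmonic functions on $X$ are constant, so the closed antiholomorphic
$1$-forms inject into $H^1(X,\cO_X)$. The sequence
$0\to\C\to\cO_X\to d\cO_X\to0$ gives $b_1\le h+\dim H^1(X,\cO_X)$. Now (H1)
forces $h=\dim H^1(X,\cO_X)$, which is the first assertion.

Let $\Theta\in\overline\Omega{}^2$ be $\db$-exact. By (H2), $\Theta=d\beta$ for
a $1$-form $\beta$, and $\partial\beta^{1,0}=0$ by type. The conjugate of the
first assertion gives $\beta^{1,0}=\omega+\partial\varphi$ with $\omega$ closed
and holomorphic. Then $\beta'=\beta-\omega-d\varphi$ has type $(0,1)$ and
$d\beta'=\Theta$. Hence $\partial\beta'=0$ and $\db\beta'=\Theta$. \qed

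Fix $s$, and put $\fn=I/I^{s+1}$ and $G=1+\fn\otimes\C$. As a complex manifold
$G$ is an affine space. The subgroup $\rho_s(\pi)$ is real, and it is discrete
because it lies in the lattice defined by $\Z\pi$. On K\"ahler manifolds an
antiholomorphic normal form similar to the one below appears in \cite{BR}.

\begin{prop}\label{factor}
There are holomorphic maps $\Phi_s,\Psi_s:X_s\to G$ such that
$u_s=\Phi_s\overline{\Psi_s}$ satisfies $u_s(\gamma x)=\rho_s(\gamma)u_s(x)$ for
$\gamma\in\pi$, and $\Psi_s^{-1}d\Psi_s$ is the pullback of a holomorphic
$1$-form $\omega_s$ on $X$. The map $(\Phi_s,\Psi_s):X_s\to G\times G$ is
proper.
\end{prop}
\pf Since $G$ is contractible, there is a smooth $\rho_s$-equivariant map
$u:\widetilde X\to G$. The form $a=u^{-1}\db u$ descends to $X$ and satisfies
$\db a+a\wedge a=0$. Replacing $u$ by $ug$, with $g:X\to G$ smooth, replaces $a$
by $g^{-1}ag+g^{-1}\db g$. By Lemma \ref{anti} we can apply Lemma \ref{gauge} to
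\[ \overline\Omega{}^\bullet\otimes\fn\subset A^{0,\bullet}(X)\otimes\fn, \]
filtered by the powers of $\fn$. So we may assume that $a$ is antiholomorphic.

Then $da+a\wedge a=0$, and there is a map $v:\widetilde X\to G$ with
$v^{-1}dv=a$. It is antiholomorphic, and $v(\gamma x)=\sigma(\gamma)v(x)$ for a
homomorphism $\sigma:\pi\to G$. The linear extension of $\sigma$ kills
$I^{s+1}$, because $\fn^{s+1}=0$. So $\sigma$ is trivial on $\ker\rho_s$, and
$v$ descends to $X_s$. We have
\[ \db(uv^{-1})=uav^{-1}-uav^{-1}=0. \]
Put $\Phi_s=uv^{-1}$, $\Psi_s=\bar v$ and $\omega_s=\bar a$.

The deck group of $X_s$ acts cocompactly and $\rho_s$ embeds it discretely in
$G$, so $u:X_s\to G$ is proper. Since $u$ is a continuous function of
$(\Phi_s,\Psi_s)$, this pair is proper too. \qed

\subsection{A reduction to finite nilpotency class}

We now finish the proof of Theorem \ref{malcev}. The space of holomorphic
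$1$-forms on $X$ is finite dimensional. Choose $t$ such that the scalar
components of every $\omega_s$ are linear combinations of those of
$\omega_1,\dots,\omega_t$. The holomorphic map
\[ g=(\Phi_s,\Psi_s)_{s\le t}:X_t\longrightarrow\C^m \]
is proper. Let $Z$ be a connected component of a fiber of $g$, let
$\widetilde Z$ be a connected component of its preimage in $\widetilde X$, and
let $\Pi\subset\ker\rho_t$ be the stabilizer of $\widetilde Z$ in $\ker\rho_t$.
By Lemma \ref{descent} it suffices to show that $\rho_s(\Pi)=1$ for every $s$.

The forms $\omega_1,\dots,\omega_t$ vanish on the smooth part of $Z$, hence so
does $\omega_s$. Thus $\Psi_s$ is constant on $\widetilde Z$, and $u_s$ is
holomorphic there. Fix $x_0\in\widetilde Z$ and put
$u=u_s\cdot u_s(x_0)^{-1}$.

Suppose that $u\equiv1$ modulo $\fn^k\otimes\C$ on $\widetilde Z$, as is the
case for $k=1$. For $\gamma\in\Pi$ we then have
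$\rho_s(\gamma)=u(\gamma x_0)\in1+\fn^k$. The holomorphic map $w=u-1$, with
values in $(\fn^k/\fn^{k+1})\otimes\C$, satisfies
\[ w(\gamma x)=w(x)+(\rho_s(\gamma)-1). \]
These periods are real. So the imaginary part of $w$ descends to the compact
connected space $Z$, and it is constant by the maximum principle. Hence $w$ is
constant, equal to $w(x_0)=0$. By induction $u=1$ on $\widetilde Z$, and
$\rho_s(\Pi)=1$. \qed

If $\pi$ is nilpotent, then $\bigcap\ker\rho_s$ is its torsion subgroup, which
is finite. So $\widetilde X\to X_\infty$ is finite, and the first assertion of
Theorem \ref{nilp} follows.

\subsection{Some examples}

Let $X$ be the quotient of a simply connected nilpotent complex Lie group by a
lattice. The holomorphic forms on $X$ are the invariant ones, and by Sakane
\cite{SA} their conjugates compute $H^\bullet(X,\cO_X)$. So (H) holds. The
simplest nonabelian case is the Iwasawa manifold $J=\Gamma\backslash N$, where
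$N$ and $\Gamma$ are the groups of unitriangular $3\times3$ matrices over $\C$
and $\Z[i]$. It is a principal bundle over $E^2$ with fiber $E=\C/\Z[i]$, and
the projection is the Albanese map. The fundamental group of a fiber dies in
$H_1(J,\Z)$ but injects into the Malcev completion. So the strictness lemma of
\cite{K} does not hold under (H).

Next we show that both parts of (H) are needed. The Hopf surface
$B=(\C^2\setminus0)/e^{2\pi\Z}$ has fundamental group $\Z$, and it satisfies
(H2) because $b_2(B)=0$. Its universal covering is not holomorphically convex.

Let $t\in E$ act on $B$ as multiplication by $e^{2\pi it}$, and put
$X=(J\times B)/E$ for the diagonal action. Then
\[ \widetilde X=\bigl(N\times(\C^2\setminus0)\bigr)/\C
   \cong\C^2\times(\C^2\setminus0) \]
is not holomorphically convex. The group $\pi_1(X)$ is the quotient of $\Gamma$
by the subgroup $\Z$ of its center $\Z[i]$. It is nilpotent, and $b_1(X)=4$.
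Since $X$ is a principal $E$-bundle over $E^2\times\mathbb P^1$, the Leray
sequence reads
\[ 0\longrightarrow H^1(E^2\times\mathbb P^1,\cO)\longrightarrow H^1(X,\cO)
   \longrightarrow H^1(E,\cO). \]
The last map is the restriction to a fiber. It factors through the restriction
to the preimage $J$ of $E^2\times\{{\rm point}\}$, so it vanishes because
$\dim H^1(J,\cO)=2$. Thus $X$ satisfies (H1). This completes the proof of
Theorem \ref{nilp}. \qed

\section{Solvable coverings}

From now on $X$ is a compact K\"ahler manifold. For a pencil $f$ we write $F_f$
for the kernel of $f_*$. It is the image of the fundamental group of a smooth
fiber, so it is finitely generated (see \cite{PY}). We use two known theorems.

\begin{enumerate}
\item[(A)] If a homomorphism $\pi\to\Z$ has a kernel which is not finitely
generated, then it vanishes on $F_f$ for some pencil $f$
(Napier and Ramachandran \cite{NR}, Delzant \cite{D2}).
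\item[(B)] If $\lambda:\pi\to\C^\times$ has infinite order and
$H^1(\pi,\C_\lambda)\ne0$, then $\lambda$ is trivial on $F_f$ for some pencil
$f$ (Beauville, Simpson, Campana; see \cite{CA} and \cite{D1}).
\end{enumerate}

We need the following standard complement to (B).

\begin{lemma}\label{cocycle}
In the situation of {\rm (B)}, every cocycle $\pi\to\C_\lambda$ vanishes on
$F_f$. If $|\lambda|\ne1$, then $F_f$ depends only on $|\lambda|$.
\end{lemma}
\pf On $F_f$ a cocycle $c$ is a homomorphism with
$c(\gamma x\gamma^{-1})=\lambda(\gamma)c(x)$. If it is not zero, it spans a rank
one sub-local system of $R^1f_*\C$ over the set of regular values, whose
monodromy group is the image of $\lambda$. A rank one sub-local system of a
polarized complex variation of Hodge structure on an algebraic curve is unitary
(\cite{DE}, section 1). This applies also to its Galois conjugates, as $R^1f_*\C$
is defined over $\Z$. By Kronecker's theorem $\lambda$ has finite order, a
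contradiction.

If $|\lambda|\ne1$, the nonzero holomorphic $1$-form whose real part represents
$\log|\lambda|$ is pulled back by $f$. So it determines the fibers of $f$. \qed

\subsection{Modules over polycyclic groups}

A polycyclic group is finitely presented, linear over $\Z$, and virtually
nilpotent-by-abelian, and its group algebra is Noetherian (see \cite{SE}). All
modules are complex, and ``finite over $P$'' means finitely generated over
$\C P$.

We recall the invariant of Bieri and Strebel \cite{BS}. Let $M$ be finite over a
polycyclic group $P$, with finite generating set $\mathcal E$. For
$\chi\in\Hom(P,\R)$ put $P_\chi=\{\chi\ge0\}$. Let $\Delta_P(M)$ be the set of
$\chi\ne0$ such that $M$ is not finite over the monoid $P_\chi$. For $m\in M$ put
\[ v_\chi(m)=\sup\,\min_j\chi(p_j), \]
the supremum being over all expressions $m=\sum c_jp_je_j$ with $c_j\in\C$,
$p_j\in P$, $e_j\in\mathcal E$. Then $v_\chi(pm)=\chi(p)+v_\chi(m)$ and
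$v_\chi(m+m')\ge\min(v_\chi(m),v_\chi(m'))$. For $\chi\ne0$,
\begin{equation}\label{crit}
\chi\notin\Delta_P(M)\iff v_\chi\equiv+\infty\iff
v_\chi(e)>0\ \mbox{ for all }e\in\mathcal E.
\end{equation}
Indeed, if $M$ is finite over $P_\chi$ then $v_\chi$ is bounded below, hence
infinite. If $v_\chi>0$ on $\mathcal E$, repeated substitution gives
$v_\chi\equiv+\infty$, and then $\mathcal E$ generates $M$ over $P_\chi$. By
(\ref{crit}), $\Delta_P(M)$ is a closed cone in $\Hom(P,\R)\setminus0$.

The next proof combines the geometric lemma of \cite{BS} with the argument used
to construct the Gr\"obner fan \cite{MR}. For abelian $P$ the statement follows
from \cite{BS} and \cite{BG}.

\begin{lemma}\label{rational}
Let $P_0\subset P$ be a normal subgroup with abelian quotient. If $M$ is not
finite over $P_0$, then $\Delta_P(M)$ contains a homomorphism $P\to\Z$ which
vanishes on $P_0$.
\end{lemma}
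\pf Enlarging $P_0$ by finite index we assume $P/P_0=\Z^d$. If $\chi$ has values
in $\Z$, the ring $\C P_\chi$ is a skew polynomial ring over $\C[\ker\chi]$ and
is Noetherian. So we may pass to a submodule, and assume that $M=\C P/J$ is
cyclic, with generator $e$.

First we find a real $\chi\in\Delta_P(M)$ vanishing on $P_0$. Suppose there is
none. By (\ref{crit}) and compactness there are $\epsilon>0$ and finitely many
relations $e=\sum c_jp_je$ such that, for each unit vector
$\chi\in\Hom(\Z^d,\R)$, one of them has all $\chi(p_j)\ge\epsilon$. Write
$\bar p\in\Z^d$ for the image of $p\in P$. The relation for the direction
$-\bar p$ gives $pe=\sum c_jpp_je$ with
\[ |\bar p+\bar p_j|^2\le|\bar p|^2-2\epsilon|\bar p|+{\rm const}. \]
By induction on $|\bar p|^2$, the module $M$ is spanned by elements $pe$ with
$\bar p$ bounded. So it is finite over $P_0$, a contradiction.

Now we make $\chi$ rational. Choose a basis of $P/\ker\chi\cong\Z^r$ on which
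$\chi$ is negative, and let $P^+$ be the preimage of $\mathbb N^r$. The ring
$R=\C P^+$ is graded by $\mathbb N^r$. It is an iterated skew polynomial ring
over $\C[\ker\chi]$, so it is Noetherian. We call the nonzero homogeneous
components of an element its terms, and the one with least $\chi$ its initial
term. The initial terms of the elements of $J\cap R$ are exactly the nonzero
homogeneous elements of a graded left ideal $L$. By (\ref{crit}), $L$ contains
no element of $P^+$. Choose $g_1,\dots,g_n\in J\cap R$ whose initial terms
generate $L$.

Let $\chi'\in\Hom(\Z^r,\mathbb Q)$ be so close to $\chi$ that it is negative on
the basis, and is strictly smaller on the initial term of each $g_i$ than on its
other terms. Suppose $\chi'\notin\Delta_P(M)$. By (\ref{crit}), after
multiplying by a suitable $p\in P^+$, we get an element $p+g\in J\cap R$ such
that $\chi'>\chi'(p)$ on all terms of $g$. If a term of $g$ lies in $L$, we can
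subtract a combination of the $g_i$ and replace it by terms with larger $\chi'$.
Only finitely many degrees in $\mathbb N^r$ have $\chi'>\chi'(p)$. Treating them
in order of increasing $\chi'$, we reach a nonzero element of $J\cap R$ with no
term in $L$. This is absurd, so $\chi'\in\Delta_P(M)$. \qed

Suppose now that $P$ is normal in a polycyclic group $Q$ and that $M$ is a
$Q$-module, finite over $P$. Put $\chi^q(p)=\chi(qpq^{-1})$. This action
preserves $\Delta_P(M)$. Fix a norm on $\Hom(P,\R)$, and for
$\chi\in\Delta_P(M)$ define
\[ h(q)=\min_{e\in\mathcal E}v_\chi(qe),\qquad q\in Q. \]
This is a real number, because $q\mathcal E$ generates $M$ over $P$. For each
$s\in Q$ there is a constant $C_s$ such that
\begin{equation}\label{lip}
h(pq)=\chi(p)+h(q),\qquad |h(qs)-h(q)|\le C_s\|\chi^q\|
\qquad(p\in P,\ q\in Q).
\end{equation}
To see the inequality, write $se=\sum c_jp_je_j$. Then
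$qse=\sum c_j(qp_jq^{-1})qe_j$, which bounds $h(qs)$ from below. Expressing
$\mathcal E$ in terms of $s\mathcal E$ gives the other bound.

\begin{lemma}\label{distort}
Let $Q_1\subset Q$ be a subgroup which fixes $\chi\in\Delta_P(M)$. If $j\ge2$ and
the term $\gamma_jQ_1$ of the lower central series lies in $P$, then $\chi$
vanishes on it.
\end{lemma}
\pf By (\ref{lip}), $h$ is Lipschitz for the word metric of $Q_1$. Since $\chi$
is invariant it kills $\gamma_{j+1}Q_1$, so for $q_1,\dots,q_j\in Q_1$
\[ n^j\chi([q_1,\dots,q_j])=\chi([q_1^n,\dots,q_j^n])
   =h([q_1^n,\dots,q_j^n])-h(1)=O(n). \]
Hence $\chi([q_1,\dots,q_j])=0$. \qed

\subsection{The homology of a polycyclic covering}

We prove Theorem \ref{homology}. Let $\rho:\pi\to Q$ be the surjection defining
$Y$, let $N$ be its kernel, and put $M=H_1(N,\C)$. Passing to a subgroup of
finite index we assume that $Q$ is polycyclic, that $U=[Q,Q]$ is nilpotent, and
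that no subgroup of finite index of $Q$ has larger first Betti number than $Q$.
Comparing Hirsch lengths we see that $[Q_1,Q_1]$ has finite index in $U$
whenever $Q_1$ has finite index in $Q$. The kernel $M_0$ in the theorem is the
intersection, over all pencils, of the subspaces of $M$ spanned by $N\cap F_f$.

\begin{claim}
The module $M_0$ is finite over $\rho(F_f)$ for every pencil $f$, and it is
finite over $U$.
\end{claim}
\pf Let $K\subset\pi$ be a finitely generated subgroup. Since $\rho(K)$ is
finitely presented, $N\cap K$ is the normal closure in $K$ of a finite set. So
its span in $M$ is a Noetherian $\rho(K)$-module. If this span contains $M_0$,
then $M_0$ is finite over $\rho(K)$. This applies to $K=\pi$ and to $K=F_f$.

Let $\chi:Q\to\Z$ be nonzero. If $\ker(\chi\rho)$ is finitely generated we take
it as $K$. Otherwise $\ker\chi$ contains some $\rho(F_f)$, by (A). In both cases
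$M_0$ is finite over $\ker\chi$, so $\chi\notin\Delta_Q(M_0)$. By Lemma
\ref{rational}, $M_0$ is finite over $U$. \qed

The abelian group $Q/U$ acts on $W=\Hom(U,\R)$ and preserves the cone
$\Delta=\Delta_U(M_0)$.

\begin{claim}\label{orbits}
No $\chi\in\Delta$ has a finite orbit. No $\chi\in\Delta$ is a sum of joint
eigenvectors in $W\otimes\C$ whose eigencharacters all have the same modulus
$\mu\ne1$.
\end{claim}
\pf If $\chi$ is fixed by a subgroup $Q_1$ of finite index, it vanishes on
$[Q_1,Q_1]$ by Lemma \ref{distort}. Then $\chi=0$, which is excluded.

Suppose $\chi=\sum\chi_\lambda$ with $\chi_\lambda^q=\lambda(q)\chi_\lambda$,
$\chi_\lambda\ne0$ and $|\lambda|=\mu\ne1$. Since $H^2(Q/U,\C_\lambda)=0$, each
$\chi_\lambda$ extends to a cocycle $Q\to\C_\lambda$. This cocycle is not a
coboundary, as coboundaries vanish on $U$. By (B) and Lemma \ref{cocycle} there
is a single pencil $f$ such that all these cocycles vanish on $F=\rho(F_f)$.
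Thus $\chi$ vanishes on $F\cap U$, which contains $[F,Q]$. In particular $F$
fixes $\chi$ and all its translates $\chi^t$.

Choose $\mathcal E$ so that it generates $M_0$ both over $U$ and over $F$, and
consider the function $h$ on $Q$. Let $|x|$ be a word length on $F$. For
$t\in Q$ and $x\in F$ the commutator $txt^{-1}x^{-1}$ lies in $F\cap U$, so
$h(tx)=h(xt)$. By (\ref{lip}),
\[ |h(xt)-h(x)|\le C_t\|\chi\|,\qquad |h(tx)-h(t)|\le C\|\chi^t\|\,|x|, \]
where $C$ does not depend on $t$. Since $\mu\ne1$, we can make $\|\chi^t\|$ as
small as we like. Hence $h(x)=o(|x|)$ on $F$.

On the other hand, choose $u\in U$ with $\chi(u)\le-1$. There is a finite set
$T\subset F$ such that $u\mathcal E$ lies in the span of $T\mathcal E$. For every
$x\in F$,
\[ \min_{y\in T}h(xy)\le h(xu)=\chi^x(u)+h(x)\le h(x)-1. \]
Iterating, we find $x_n\in F$ with $|x_n|=O(n)$ and $h(x_n)\le h(1)-n$. This is
a contradiction. \qed

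\begin{claim}
The module $M_0$ is finite over $[U,U]$.
\end{claim}
\pf We first record a consequence of the Jordan form. Let $\chi\in\Delta$ and
$q\in Q$, and let $r$ be the largest modulus of an eigenvalue of $q$ occurring in
$\chi$. As $n\to+\infty$, the limit points of $\chi^{q^n}/\|\chi^{q^n}\|$ lie in
$\Delta$ and in $W(q,r)$, the real form of the sum of the true eigenspaces of $q$
with eigenvalues of modulus $r$. The subspace $W(q,r)$ is $Q$-invariant.

If the claim is false, Lemma \ref{rational} gives $\chi_0\in\Delta$ with values
in $\Z$. Its orbit generates a lattice in a subspace $W_0$. If all eigenvalues of
$Q$ on $W_0$ have modulus one, they are roots of unity by Kronecker's theorem,
and we put $W_1=W_0$. Otherwise some $t\in Q$ has spectral radius $r>1$ on $W_0$.
This modulus occurs in $\chi_0$, whose orbit spans $W_0$, and we put
$W_1=W(t,r)$. In both cases $W_1$ meets $\Delta$.

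Let $W_2\subset W_1$ be a minimal invariant subspace meeting $\Delta$. By the
first paragraph and minimality, every $q\in Q$ is diagonalizable on
$W_2\otimes\C$, with eigenvalues of a single modulus $\mu(q)$. In the first case
$Q$ acts on $W_2$ through a finite group, and in the second $\mu\ne1$. Both
contradict Claim \ref{orbits}. \qed

Finally, suppose that $M_0$ is finite over $P=\gamma_jU$, with $j\ge2$. A
character of $P$ vanishing on $\gamma_{j+1}U$ is fixed by $U$, so by Lemma
\ref{distort} it is not in $\Delta_P(M_0)$. By Lemma \ref{rational}, $M_0$ is
finite over $\gamma_{j+1}U$. As $U$ is nilpotent, $M_0$ is finite over the
trivial group. This proves Theorem \ref{homology}. \qed

\subsection{The fibers of the Albanese map}

We call a connected compact analytic subset of a compact K\"ahler manifold
{\em contracted} if the Albanese map sends it to a point. The next lemma is a
variant of results in \cite{BR} and \cite{EKPR}. We include a proof because we
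must control the finite covering involved.

\begin{lemma}\label{triangular}
Let $\tau$ be an upper triangular complex representation of $\pi$ whose diagonal
entries generate a torsion free subgroup of $\C^\times$. If $Z\subset X$ is
contracted, then $\tau$ is trivial on $\pi_1(Z)$.
\end{lemma}
\pf The image of $H_1(Z,\Z)$ in $H_1(X,\Z)$ is finite, so the diagonal
characters are trivial on $Z$. If $\lambda$ is a ratio of two of them, then
\begin{equation}\label{res}
H^1(X,\C_\lambda)\longrightarrow H^1(Z,\C)\quad\mbox{is zero.}
\end{equation}
This is clear for $\lambda=1$. Otherwise $\lambda$ has infinite order, and we may
assume that all cocycles vanish on some $F_f$, by Lemma \ref{cocycle}. The set
$Z$ lies in a fiber of $f$, since the base has positive genus. So a subgroup of
finite index of $\pi_1(Z)$ maps into $F_f$, and (\ref{res}) follows.

Let $(L,D)$ be the sum of the flat line bundles given by the diagonal. Then
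$\tau$ is the monodromy of $D+a$, where $a$ is a strictly upper triangular
$1$-form with $Da+a\wedge a=0$. Write $D=\nabla+\theta+\bar\theta$, with $\nabla$
flat unitary and $\theta$ a diagonal matrix of holomorphic $1$-forms, and put
$D'=\nabla^{1,0}+\bar\theta$. Let $\cA$ be the algebra of forms with values in
the strictly upper triangular endomorphisms of $L$, filtered by the distance from
the diagonal. By Simpson's K\"ahler identities (\cite{SI}, section 2), in each
matrix entry the inclusion $(\ker D',D)\subset(\cA,D)$ is a quasi-isomorphism,
and $\ker D'$ is the sum of the harmonic forms and the image of $D'$. By Lemma
\ref{gauge} we may assume that
\[ a=\eta+D'\varphi,\qquad D\eta=D'\eta=0. \]

Pull back to a resolution of an irreducible component of $Z$. There $\theta=0$,
the flat bundle $L$ is trivial, and $D'=\partial$. By (\ref{res}) we have
$\eta=d\psi$, and $\partial\eta=0$ makes $\psi$ pluriharmonic. So $\eta=0$ and
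$a=\partial\varphi$. The $(1,1)$-part of the flatness equation is
$\db\partial\varphi=0$, so $a=0$. Hence $a$ vanishes on the smooth part of $Z$,
and $D+a$ has the same monodromy on $Z$ as $D$. \qed

\begin{prop}\label{fibers}
Let $N\subset\pi$ be a normal subgroup with virtually polycyclic quotient. There
is a finite covering $X'\to X$, with $\pi_1(X')\supset N$, such that for every
contracted $Z\subset X'$ the image of $\pi_1(Z)$ in $\pi/[N,N]$ is finite.
\end{prop}
\pf We keep the notation of the previous subsection, and assume by Theorem
\ref{homology} that $M_0$ is finite dimensional. Let $\Sigma\subset Y$ be the
fiber over the base point. The $Q$-module $M'=H_1(Y,\Sigma;\C)$ is finitely
generated and contains $M$. Lifting loops to paths gives a cocycle $\pi\to M'$
which extends the natural map $N\to M$.

Let $V$ be the quotient of $M'$ by a submodule which is maximal among those
meeting $M_0$ in zero. Then $V$ is a finitely generated essential extension of
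$M_0$. By Donkin's theorem \cite{DO}, over the group algebra of a polycyclic
group in characteristic zero, the injective hull of a finite dimensional module
is a union of finite dimensional submodules. So $V$ is finite dimensional.

The cocycle defines an affine action of $\pi$ on $V$, that is a linear action on
$V\oplus\C$. Let $\tau$ be its sum with a faithful representation of $Q$. The
composition factors of $\tau$ are representations of $Q$. By the Lie--Kolchin
theorem they are one dimensional on a subgroup of finite index of $Q$. On a
further subgroup of finite index their values generate a torsion free group. Let
$X'$ be the corresponding covering.

Let $Z\subset X'$ be contracted and let $\gamma$ be in the image of $\pi_1(Z)$.
Lemma \ref{triangular} gives $\tau(\gamma)=1$. So $\gamma\in N$, and its class
$[\gamma]\in M$ maps to zero in $V$. The image of $Z$ in $X$ lies in a fiber of
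each pencil $f$, so a power of $\gamma$ lies in $F_f$. Thus $[\gamma]\in M_0$.
Since $M_0$ embeds in $V$, we get $[\gamma]=0$. The image of $\pi_1(Z)$ in
$N/[N,N]$ is therefore a finitely generated abelian torsion group. \qed

\noindent{\bf Proof of Theorem \ref{poly}.} Take $X'$ as in the proposition, and
let $X'_1$ be its maximal torsion free abelian covering. The Albanese map lifts
to a proper map $X'_1\to\C^q$, whose fibers project isomorphically to fibers of
the Albanese map. The maximal abelian covering of $Y$ dominates $X'_1$, because
$N\subset\pi_1(X')$. Now Lemma \ref{descent} applies. \qed

\noindent{\bf Proof of Theorem \ref{hall}.} Let $\mathcal F$ be the family of
normal subgroups $H\subset\pi$ such that $\pi/H$ is a torsion free Hall group. It
is closed under finite intersections. Call a finite Galois covering $X'\to X$
admissible if $\pi_1(X')$ contains a member of $\mathcal F$. For such $X'$, pull
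back a flat K\"ahler form from the Albanese torus and sum its Galois translates.
The sum descends to a closed semipositive $(1,1)$-form $\omega_{X'}$ on $X$.

Let $\kappa$ be a K\"ahler form on $X$, and let $T\subset X$ be an irreducible
subvariety of dimension $d\ge1$. The connected components of the preimage of $T$
in $X'$ are contracted if and only if
\[ \int_T\omega_{X'}\wedge\kappa^{d-1}=0. \]
This condition is linear in the class of $\omega_{X'}$ in $H^2(X,\R)$. Choose
finitely many admissible coverings whose classes span all the others, and an
admissible $X^*$ dominating them. If $Z\subset X^*$ is contracted, it follows
that the components of its preimage in any admissible covering dominating $X^*$
are contracted.

Let $H\in\mathcal F$. There is a normal subgroup $N$ with
$[N,N]\subset H\subset N$ and $\pi/N$ virtually polycyclic. Some admissible
covering dominates both $X^*$ and the covering of Proposition \ref{fibers}. So
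the image of $\pi_1(Z)$ in $\pi/H$ is finite, and it is trivial because $\pi/H$
is torsion free. Thus $\pi_1(Z)$ maps into $\bigcap\mathcal F$.

Finally let $K$ be the kernel of $\pi_1(X^*)\to H_1(X^*,\R)$, and choose
$H\in\mathcal F$ contained in $\pi_1(X^*)$. The group $\pi/(H\cap K)$ is a Hall
group, since $\pi/K$ is virtually abelian. It is torsion free, since $\pi/H$ and
$H/(H\cap K)$ are. Hence $\bigcap\mathcal F\subset K$, and we conclude by applying
Lemma \ref{descent} to the lifted Albanese map of $X^*$. \qed

\subsection{An example}

We end by showing that Theorem \ref{homology} fails for metabelian coverings.
Let $p:C\to E=\C/\Lambda$ be a cyclic triple covering branched over $0$, and let
$o\in C$ be the point over $0$. Near $(o,o,o)$ the surface
\[ \{p(c_1)+p(c_2)+p(c_3)=0\}\subset C^3 \]
is the cone $t_1^3+t_2^3+t_3^3=0$. Let $X$ be a resolution of the component
through this point, given near the point by one blowing up. The exceptional curve
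$Z$ is the Fermat cubic.

Let $Y_0$ be a connected component of the pullback to $X$ of the universal
covering $\{x_1+x_2+x_3=0\}\subset\C^3$ of $E^2$. Its deck group $\Lambda'$ has
finite index in $\Lambda^2$. Each function $x_j-\ell$, with $\ell\in\Lambda$, is
locally a cube on $Y_0$. Let $Y\to Y_0$ be the smallest covering on which all
these functions have cube roots. It is Galois over $X$, with metabelian group.

For $h\in\Lambda'$ the curve $Z$ lifts to a curve $Z_h\subset Y$ over the point
$x=h$. The cube roots of $x_1-h_1$, $x_2-h_2$, $x_3-h_3$ are the homogeneous
coordinates of a holomorphic map from $Y$ to the Fermat cubic. This map is an
isomorphism on $Z_h$ and is constant on $Z_{h'}$ for $h'\ne h$. Hence
$\bigoplus_hH_1(Z_h,\C)$ embeds in $H_1(Y,\C)$. An elliptic curve lies in a fiber
of every pencil, because the base orbifold is hyperbolic. So the kernel in
Theorem \ref{homology} is infinite dimensional, whichever finite covering of $X$
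below $Y$ is used.

\end{document}
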